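\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cav}{\mathrm{cav}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The Complexity of Online Bribery and Manipulation\\under Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online bribery and online manipulation, ballots arrive one at a time and the attacker must act before the later ones are known. These problems are \pspace-complete for specially built election systems. Much less is known about scoring rules with an unbounded number $m$ of candidates.

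We show that unweighted online manipulation and priced online bribery are \pspace-complete for every rule that charges candidates a fixed polynomial of their rank, provided that the degree is at least two. Minimizing the sum of squared ranks is an example. Degree one, the Borda rule, is an exception: its unweighted online manipulation problem needs only $O(\log m)$ alternations. We also show that the hardness is always fragile. For every scoring vector, with any weights and any voting order, greedy manipulators achieve the optimal margin of victory up to the value of $O(\log m)$ heaviest ballots. The same bound is achievable in polynomial time for a briber who faces arbitrary prices and supports one candidate. For Borda, one extra ballot makes greedy manipulators as strong as optimal ones.
\end{abstract}

\section{Introduction}\label{s:intro}

Complexity theory is used in social choice to measure how well an election system resists attack. The classical attacks assume that all other ballots are known. In a roll-call vote they are not. Hemaspaandra, Hemaspaandra, and Rothe~\cite{hhr14,hhr22} therefore introduced \emph{online} manipulation and bribery, in which the attacker sees the past ballots and must succeed whatever the future ones turn out to be.

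They proved that these problems can be \pspace-complete even when winners are easy to compute. Their hard election systems read a boolean formula from the name of a candidate. For the natural systems that they classified, the complexity never exceeds $\mathrm{P}^{\mathrm{NP}}$, and the first open direction in~\cite{hhr22} asks about other natural systems.

We study the most familiar family, the scoring rules, with the number of candidates as part of the input. Two questions arise. Can the order of voting alone, without the large numbers supplied by weights, make a scoring rule \pspace-hard to attack? And if it can, how much protection does that give? The answers are yes, and very little. Our results are arranged as follows.

\begin{enumerate}
\item Section~\ref{s:upper} treats all scoring vectors at once. A briber who fixes in advance whom to bribe, and who casts greedy ballots, loses only $O(\log m)$ ballots' worth of margin against an optimal adaptive briber. The loss does not depend on the number of voters. A suitable set of voters can be found in polynomial time for online manipulation, for unpriced unweighted bribery, and for weighted priced bribery in favor of one candidate. The remaining cases have an approximation scheme.

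\item Section~\ref{s:lower} proves that the exact problem is \pspace-complete for every polynomial rank penalty of degree at least two. The voters are unweighted, the scores are polynomially bounded, and all prices are $0$ or $1$. So the hardness also holds for unary encodings, which is another case raised in~\cite{hhr22}.

\item Section~\ref{s:borda} shows that unweighted online Borda manipulation needs only logarithmically many alternations. Thus Borda is the only rule of this polynomial family whose online manipulation problem is not \pspace-complete, unless logarithmically many alternations suffice for all of \pspace.
\end{enumerate}

The rule that charges $i^2$ for being ranked below $i$ candidates illustrates the first two results. Deciding whether an online coalition can win is \pspace-complete. Yet whenever it can win, it also wins by voting greedily with three additional ballots.

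\section{Related Work}\label{s:related}

Our model is that of~\cite{hhr14,hhr22}. Those papers separate P from NP-hardness for scoring vectors with a fixed number of candidates. For an unbounded number of candidates they treat Plurality, Approval, and online manipulation of $k$-approval and $k$-veto. In particular, \cite{hhr14} shows that greedy play is optimal for unweighted $k$-approval and $k$-veto. Our greedy ballots are the ones used there.

The closest algorithmic results concern simultaneous voting. Zuckerman, Procaccia, and Rosenschein~\cite{zpr} showed that greedy Borda manipulators need at most one extra ballot of the largest weight. We extend this to every interleaving of manipulators and adversarial voters. Xia, Conitzer, and Procaccia~\cite{xcp} related a fractional version of manipulation to preemptive scheduling, and obtained an algorithm for general scoring rules that uses $m-2$ extra manipulators. Our relaxation is a two-player version of that idea. Keller, Hassidim, and Hazon~\cite{khh} approximate the margin, as we do, with an error proportional to the \emph{total} weight of the coalition. Our error is proportional to the \emph{largest} weight. They also show that greedy Borda manipulation can lose $\Omega(m)$ points, so our Borda bound is tight for greedy play up to a constant. Fractional bribery is studied in~\cite{kmvs}, and majorization is applied to coalitions in multiwinner elections in~\cite{ghz}.

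Keeping the best rival's score low resembles the cup game, in which greedy emptying has logarithmic backlog~\cite{ds,kus}. Lemma~\ref{l:track} is an analogue in which the processors have different speeds, and in which the benchmark is the fractional value of the given instance.

As to lower bounds, simultaneous unweighted Borda manipulation is NP-hard~\cite{bnw,dknwx}. Unweighted manipulation is in P when the rule has a bounded number of distinct scores~\cite{hs}. From~\cite{dknwx} we take the view of a coalition's ballots as a matrix of counts. \pspace-completeness has recently been proved for equilibria of sequential Plurality voting with restricted ballots~\cite{elk}, which is a different model. The sampling argument in Lemma~\ref{l:transfer} follows Karger's method of counting small cuts~\cite{kar}.

\section{Preliminaries}\label{s:prelim}

\subsection{Basics}

A \emph{scoring vector} is a list of rationals $\alpha_1\ge\dots\ge\alpha_m$ with $\alpha_1>\alpha_m$. A ballot of weight $w$ gives $w\alpha_i$ points to its $i$th candidate, and the candidates with the most points win. We put
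\[
\Delta=\alpha_1-\alpha_m,\qquad \delta=\max_i(\alpha_i-\alpha_{i+1}).
\]
The vector is \emph{convex} if its gaps $\alpha_i-\alpha_{i+1}$ are nonincreasing in $i$. Plurality, Borda $(m-1,\dots,1,0)$, and the harmonic vector $(1,\frac12,\frac13,\dots)$ are convex.

A \emph{penalty polynomial} is a polynomial $\varphi$ with integer coefficients that satisfies $\varphi(0)=0$ and is strictly increasing on the nonnegative integers. The \emph{$\varphi$-rule} numbers the places on a ballot from $0$, charges $\varphi(i)$ for place $i$, and elects the candidates with the least total penalty. It is the scoring rule with $\alpha_i=\varphi(m-1)-\varphi(i-1)$. Degree one gives Borda.

We use K\H{o}nig's theorem: a nonnegative integer square matrix whose rows and columns all sum to $n$ is a sum of $n$ permutation matrices. We write $\cav F$ for the least concave majorant of a function $F$ on $\{0,\dots,N\}$.

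\subsection{Online Bribery and Online Manipulation}

An instance consists of the ballots already cast, the remaining voters $1,\dots,n$ with their positive weights $w_t$ and their prices, a budget, and a partition of the candidates into nonempty sets $G$ (desired) and $B$ (undesired). For $t=1,\dots,n$, an adversary reveals the ballot of voter $t$. The briber may then pay that voter's price and replace the ballot. A set of voters is \emph{affordable} if its total price is within the budget.

The \emph{margin} is the best final score in $G$ minus the best final score in $B$. Let $\opt$ be the largest margin that the briber can guarantee. The constructive problem asks whether $\opt\ge0$, and the destructive problem asks whether $\opt>0$. In \emph{online manipulation} the attacker controls a given set of voters. This is the special case in which those voters have price $0$, the others have price $1$, and the budget is $0$. All these problems are in \pspace~\cite[Theorem~4.1]{hhr22}.

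In~\cite{hhr22} the ballot of the current voter is part of the input. The value of such an instance is the larger of two values of our form. In one, that ballot is counted. In the other, if the voter is affordable, the price is paid and then reset to zero. So our algorithms apply to that formulation too.

\subsection{An Outline of the Proofs}

For the upper bound we record, within $G$ and within $B$, the sum of the $j$ best scores for every $j$. If ballots could be split into fractions, these sums would follow a simple recursion. We show that greedy whole ballots stay close to the recursion for arbitrarily many rounds.

For the lower bound, the difficulty is that unweighted voters are interchangeable. No voter has a move of its own that could represent a variable. We put the formula into the initial scores instead. They force the coalition's matrix of counts to describe a flow in a network. The flows for the two values of a variable differ so much that the coalition must choose between them by a known deadline. These deadlines reproduce the order of the quantifiers.

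\section{A General Upper Bound}\label{s:upper}

The briber's \emph{greedy ballot} ranks $G$ first, by decreasing current score, and then $B$, by increasing current score. The adversary's greedy ballot exchanges the roles of $G$ and $B$. Let $w=\max_t w_t$, and let
\[
\lambda=\min\{8\Delta\ln m,\ (m-2)\delta/2\}.
\]
If $\alpha$ is convex, replace $\lambda$ by $\min\{\lambda,4\Delta\}$. The vector $\alpha$ is part of the input, and all numbers may be given in binary.

\begin{theorem}\label{t:upper}
There is a deterministic algorithm that outputs an affordable set $S$ and a number $v$ such that bribing exactly $S$ with greedy ballots guarantees margin at least $v$, and $\opt\le v+\varepsilon$. The error and running time are as follows.
\begin{enumerate}
\item For online manipulation, weighted or not, and for unpriced unweighted online bribery, $\varepsilon=w\lambda$ and the time is polynomial.
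\item For arbitrary weights and prices, if $|G|=1$ or $\alpha$ is Borda, then $\varepsilon=w(\lambda+2\Delta)$ and the time is polynomial.
\item In all cases and for every integer $k\ge1$, we can achieve $\varepsilon=w(\lambda+2\Delta)+\Delta W/k$ in time $(n+1)^k$ times a polynomial. Here $W$ is the largest total weight of an affordable set.
\end{enumerate}
\end{theorem}

\subsection{Tracking a Fractional Election}

Let $\hi(j)$ and $\lo(j)$ be the sums of the $j$ largest and the $j$ smallest entries of $\alpha$. Then $\hi$ is concave and $\lo$ is convex. Fix a set $A\in\{G,B\}$ of size $N$ and a vector $z\in[0,1]^n$. For $0\le j\le N$, let $X_0(j)$ be the sum of the $j$ best initial scores in $A$. Define
\begin{equation}\label{e:rec}
X_t=\cav\bigl(X_{t-1}+w_t(z_t\,\hi+(1-z_t)\,\lo)\bigr),\qquad v_A(z)=X_n(1).
\end{equation}

A ballot \emph{raises} $A$ if it gives $\alpha_i$ to the currently $i$th best member of $A$, for every $i$. It \emph{levels} $A$ if it gives that member $\alpha_{m+1-i}$. The briber's greedy ballot raises $G$ and levels $B$. The adversary's does the opposite.

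\begin{lemma}\label{l:track}
There is a polynomial-time computable number $e_N\le\min\{4\Delta\ln N,(N-1)\delta/2\}$, which is also at most $2\Delta$ if $\alpha$ is convex, such that the following hold for all $z\in\{0,1\}^n$.
\begin{enumerate}
\item If ballot $t$ raises $A$ whenever $z_t=1$, then the best final score in $A$ is at least $v_A(z)$.
\item If ballot $t$ levels $A$ whenever $z_t=0$, then the best final score in $A$ is at most $v_A(z)+we_N$.
\end{enumerate}
The other ballots are arbitrary.
\end{lemma}

\begin{proof}
Let $Y_t(j)$ be the sum of the $j$ best scores in $A$ after ballot $t$. It is concave in $j$. Every ballot increases it by an amount between $w_t\lo(j)$ and $w_t\hi(j)$, and a raising ballot attains the upper value. Under the hypothesis of part~1, induction therefore gives $Y_t\ge X_t$.

For part~2, put $\gamma_i=\alpha_{m+1-i}$, and put $\delta_p=\gamma_{p+1}-\gamma_p$ for $1\le p<N$. For integers $0\le h\le L$ with $L\ge1$, define the tent function
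\[
T_{L,h}(i)=\min\{(L-h)i,\ h(L-i)\}/L\qquad(0\le i\le L).
\]
Its maximum is $h(L-h)/L$, and the sum of its values is $h(L-h)/2$. We need numbers $c_1,\dots,c_{N-1}\ge0$ such that
\begin{equation}\label{e:tent}
\sum_{a<p<b}\delta_p\,T_{L,L-h}(p-a)\ \le\ \sum_{a<p<b}c_p\,T_{L,h}(p-a)
\end{equation}
whenever $0\le a<b\le N$, $L=b-a$, and $0\le h\le L$. One choice is $c_p=\delta$, because the two tents have the same sum. Another choice is
\[
c_r=2\max_{0\le a<r<b\le N}\ \frac1{b-a}\sum_{a<p<b}\delta_p.
\]
For this choice, bound the left tent in~\eqref{e:tent} by its maximum and each $c_p$ on the right by its value for the given $a,b$.

Define $Q(j)=\sum_r c_r(\min\{j,r\}-jr/N)\ge0$. Let $e_N=Q(1)=\sum_r c_r(1-r/N)$ for the better of the two choices. The first choice gives $(N-1)\delta/2$. The second satisfies $c_r\le2\sum_p\delta_p/(|p-r|+2)$, so it gives at most $4\Delta\ln N$. If $\alpha$ is convex, then $\delta_p$ is nondecreasing. In that case the second choice satisfies $c_r\le2\Delta/(N-r)$, and it gives at most $2\Delta$.

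We prove $Y_t\le X_t+wQ$ by induction. A step with $z_t=1$ is immediate. Consider a leveling step. Let $y_1\ge\dots\ge y_N$ be the scores before it, and let $I\subseteq\{1,\dots,N\}$ have $j$ elements. We must bound $\sum_{i\in I}(y_i+w_t\gamma_i)$.

Put $s(p)=|I\cap\{1,\dots,p\}|$, $\Theta=\cav s$, and $\vartheta_i=\Theta(i)-\Theta(i-1)$. Then $1\ge\vartheta_1\ge\dots\ge\vartheta_N\ge0$. So there is a random variable $J$ on $\{0,\dots,N\}$ with $\Pr[J\ge i]=\vartheta_i$. It satisfies $\E J=j$ and $\E\min\{J,r\}=\Theta(r)$. Summation by parts gives
\[
\sum_{i\in I}y_i\le\E\,Y_{t-1}(J),\qquad
\sum_{i\in I}\gamma_i=\E\,\lo(J)+\sum_p\delta_p\bigl(\Theta(p)-s(p)\bigr).
\]

Let $a<b$ be consecutive points at which $\Theta=s$, and put $L=b-a$ and $h=s(b)-s(a)$. The function $\Theta$ is linear on $[a,b]$, and the increments of $s$ are $0$ or $1$. Also $\Theta(a)\le a$ and $\Theta(b)\le j$. Hence, for $a\le p\le b$,
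\[
\Theta(p)-s(p)\le T_{L,L-h}(p-a),\qquad
\min\{p,j\}-\Theta(p)\ge T_{L,h}(p-a).
\]
Summing~\eqref{e:tent} over these intervals gives
\[
\sum_p\delta_p\bigl(\Theta(p)-s(p)\bigr)\le\sum_pc_p\bigl(\min\{p,j\}-\Theta(p)\bigr)=Q(j)-\E\,Q(J).
\]
The left side is nonnegative, and $w_t\le w$. The induction hypothesis and the concavity of $X_t$ now give
\[
\sum_{i\in I}(y_i+w_t\gamma_i)\le\E\bigl[X_{t-1}(J)+w_t\lo(J)\bigr]+wQ(j)\le X_t(j)+wQ(j).\qedhere
\]
\end{proof}

Identify a set of voters with its indicator vector, and put
\[
V(z)=v_G(z)-v_B(\mathbf1-z).
\]
By the lemma, greedy bribery of $S$ guarantees the margin $V(S)-we_{|B|}$. On the other side, let the adversary always reveal its greedy ballot. Any briber ends up bribing some affordable set $S$, and obtains at most $V(S)+we_{|G|}$. Therefore
\begin{equation}\label{e:sandwich}
\max_SV(S)-we_{|B|}\ \le\ \opt\ \le\ \max_SV(S)+we_{|G|},
\end{equation}
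where $S$ ranges over the affordable sets. Note that $e_{|G|}+e_{|B|}\le\lambda$.

\subsection{Choosing Whom to Bribe}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
By~\eqref{e:sandwich}, it remains to maximize $V$, exactly or approximately, and to output $v=V(S)-we_{|B|}$. We use two descriptions of $v_A$.

First, $v_A(z)$ is the minimum of $X_n(1)$ over all concave $X_1,\dots,X_n$ such that $X_t\ge X_{t-1}+w_t(z_t\hi+(1-z_t)\lo)$. This is a linear program of polynomial size, even when $z$ is among the variables.

Second, $(\cav F)(j)$ is the maximum of $\E F(J)$ over random variables $J$ with mean $j$. Unfolding~\eqref{e:rec} gives
\begin{equation}\label{e:dual}
v_A(z)=\max\ \E\Bigl[X_0(J_1)+\sum_tw_t\bigl(z_t\hi(J_t)+(1-z_t)\lo(J_t)\bigr)\Bigr].
\end{equation}
The maximum is over the martingales $1=J_{n+1},J_n,\dots,J_1$ with values in $\{0,\dots,N\}$. For a fixed martingale, the expression is a constant plus $\sum_tw_t\theta_tz_t$, where $\theta_t=\E(\hi-\lo)(J_t)$. The function $\hi-\lo$ is concave and nonnegative, and its value at $1$ is $\Delta$. By Jensen's inequality, these \emph{slopes} satisfy
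\begin{equation}\label{e:slopes}
0\le\theta_1\le\dots\le\theta_n\le\Delta.
\end{equation}

It follows that $V$ does not decrease when a bribe is added, or when a bribe is moved to a later voter of the same weight. So the set of all manipulators maximizes $V$ for manipulation. With unit weights and prices, the last voters that the budget allows do so. This proves part~1.

For the other parts we need to round a vector $z\in[0,1]^n$ whose price is within the budget. While $z$ has two fractional coordinates, take the last two, $s$ and $t$. Change them, keeping $w_sz_s+w_tz_t$ fixed and not increasing the price, until one is integral. At the end, round the remaining fractional coordinate, if any, down. Call the result $z'$.

The weighted sum over a suffix does not change while that suffix has two fractional coordinates. Afterwards at most one of its coordinates changes. So $\sum_{t\ge s}w_t(z_t-z'_t)\le w$ for every $s$. By summation by parts, $\sum_tw_t\theta_t(z_t-z_t')\le w\Delta$ for all slopes satisfying~\eqref{e:slopes}. Applying this to both $v_G$ and $v_B$ gives $V(z')\ge V(z)-2w\Delta$.

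Let $z^*$ be an affordable set that maximizes $V$. Let $\theta^*$ be the slopes of a martingale that attains $v_G(z^*)$. Suppose we have a list of vectors, one of which satisfies $\theta_t^*-\eta\le\theta_t\le\theta_t^*$ for all $t$. For each $\theta$ on the list, use linear programming to maximize
\[
\sum_tw_t\theta_tz_t-v_B(\mathbf1-z)
\]
within the budget. Round each solution, and keep the set with the largest $V$. For the good list entry, evaluating~\eqref{e:dual} at the martingale of $z^*$ shows that the fractional solution has $V(z)\ge V(z^*)-\eta W$. So the set that we keep loses at most $\eta W+2w\Delta$.

For part~3, list the at most $(n+1)^k$ nondecreasing vectors with entries in $\{0,\Delta/k,\dots,\Delta\}$, and take $\eta=\Delta/k$.

For part~2 we give lists with $\eta=0$. If $|G|=1$, then every $J_t$ equals $1$, so $\theta^*=(\Delta,\dots,\Delta)$. For Borda, $\hi$ and $\lo$ are quadratic. Once the law of $J_1$ is fixed, the expression in~\eqref{e:dual} is affine in the numbers $b_t=\E J_t^2$, which satisfy $b_1\ge\dots\ge b_n\ge1$. It is thus maximized by a martingale that, for some $\tau$, has $J_t=J_1$ for $t\le\tau$ and $J_t=1$ for $t>\tau$. For fixed $\tau$ the expression is linear in the law of $J_1$. The extreme laws with mean $1$ are supported on sets $\{0,j\}$. So we may assume that $\theta^*_t=m-j$ for $t\le\tau$ and $\theta_t^*=m-1$ for $t>\tau$. There are at most $nm$ such vectors.
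\end{proof}

\subsection{Extra Ballots}

\begin{corollary}\label{c:extra}
Suppose that the attacker can reach the goal, in the setting of part~1 of Theorem~\ref{t:upper}. Then the greedy strategy reaches the goal if it may cast $\ell$ extra ballots of weight $w$ at the end, where $\ell=1$ for Borda, $\ell=8$ for convex vectors, and $\ell=d(d+1)/2$ for the penalty $i^d$. In the setting of part~2, five extra ballots suffice for Borda and twelve for convex vectors.
\end{corollary}

\begin{proof}
Let $\bar\alpha$ be the average of $\alpha_2,\dots,\alpha_m$. An extra ballot increases $v_G$ by at least $w\alpha_1$. For $B$ we have $X_n(j)\le jX_n(1)$ and $\lo(j)\le j\bar\alpha$, so $v_B$ increases by at most $w\bar\alpha$. Thus $\ell$ ballots suffice when $\ell w(\alpha_1-\bar\alpha)\ge\varepsilon$.

For Borda, $\alpha_1-\bar\alpha=m/2$ and $\lambda\le(m-2)/2$. For convex vectors, $\alpha_1-\bar\alpha\ge\Delta/2$ and $\lambda\le4\Delta$. For the penalty $i^d$, we have $\alpha_1-\bar\alpha\ge(m-1)^d/(d+1)$ and $\lambda\le d(m-1)^d/2$.
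\end{proof}

The logarithm in~\eqref{e:sandwich} is necessary, by the standard cup-game strategy. Take $\alpha=(2,1,\dots,1,0)$, $G=\{p\}$, and equal initial scores. For $k=m-1,\dots,2$, let $k$ nonmanipulators of weight $1/k$ be followed by a manipulator of weight $1$. (The weights can be scaled to integers.) Here $V=0$. In phase $k$ the adversary ranks $p$ last, and gives one first place to each of $k$ rivals that have never been ranked last. At least $k-1$ of them keep that property. Hence $\opt\le-\sum_{k=2}^{m-1}1/k$.

\section{A Lower Bound Without Weights}\label{s:lower}

\begin{theorem}\label{t:lower}
Let $\varphi$ be any penalty polynomial of degree $d\ge2$. For the $\varphi$-rule, unweighted online manipulation and unweighted priced online bribery are \pspace-complete. This holds in the constructive and the destructive case, even if $|G|=1$ and all prices are $0$ or $1$.
\end{theorem}

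It suffices to prove hardness for manipulation. We reduce from the truth of a formula $Q_1x_1\cdots Q_qx_q\,\psi$. Here $\psi$ is a conjunction of $\gamma$ clauses, and $r\ge1$ of the quantifiers are universal. Since $\varphi$ is fixed, every number below will be polynomially bounded in the size of the formula.

\subsection{From the Formula to a Network}

The network has a node for each clause, three nodes $O,S^+,S^-$, and four nodes $H_i,P_i,Z_i,\bar P_i$ for each variable. Its edges are the following.
\begin{enumerate}
\item The \emph{large} edges form the cycles $H_i\to P_i\to Z_i\to\bar P_i\to H_i$. Those of cycle $i$ have capacity $K_i$.
\item Edges of capacity $1$ go from $P_i$ to each clause that contains $x_i$, from $\bar P_i$ to each clause that contains $\neg x_i$, and from each clause to $S^+$. If $x_i$ is universal, there are also edges $P_i\to S^+$ and $\bar P_i\to S^-$ of capacity $1$.
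\item The edges $e^+=(S^+\to O)$, $e^-=(S^-\to O)$, and $O\to Z_i$ have capacity $\ell$.
\end{enumerate}
Here $\ell$ is the number of edges plus three times the number of nodes, and
\[
\omega=2\ell^4,\qquad K_i=(\omega+q+1-i)^2,\qquad n=5K_1.
\]
Note that $K_i-K_{i+1}>2\omega$ and $K_q>2\omega$. In this section $n$ will be the number of manipulators. Put $k_s=\sqrt{K_i}$ if $s=H_i$, and $k_s=1$ for every other node $s$.

A \emph{circulation} is an integer flow $f$ that respects the capacities, is conserved at every node, and sends either $0$ or $K_i$ through each $H_i$. It defines an assignment $x(f)$, in which $x_i=1$ if it sends $K_i$.

\begin{lemma}\label{l:net}
Let $f$ be a circulation, and let $u$ be the number of universal variables that are true in $x(f)$. The flow on each edge of cycle $i$ is within $\ell$ of $K_ix_i$. Moreover $f(e^-)\le r-u$, and $f(e^+)$ is at most $u$ plus the number of satisfied clauses. Conversely, every satisfying assignment comes from a circulation with $f(e^+)=\gamma+u$ and $f(e^-)=r-u$.
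\end{lemma}

\begin{proof}
Let $a$ and $\bar a$ be the amounts that leave $P_i$ and $\bar P_i$ on edges of capacity $1$. Then $f(P_i\to Z_i)=K_ix_i-a$ and $f(Z_i\to\bar P_i)=K_ix_i+\bar a$. Both lie in $[0,K_i]$, so only true literals send flow. This gives the bounds.

For the converse, send one unit through each clause from one of its true literals. Send one unit directly to $S^+$ or $S^-$ for each universal variable. Return $a+\bar a$ units on the edge $O\to Z_i$.
\end{proof}

\subsection{From Circulations to Schedules}

Create a \emph{token} for each edge, and three tokens $(s,-k_s),(s,0),(s,k_s)$ for each node $s$. There are $\ell$ tokens. Each token will correspond both to a candidate and to a place on the ballot.

For a circulation $f$, define a matrix $Y(f)$ whose rows are the edges and whose columns are the node tokens. The row of an edge $e=(s\to s')$ of capacity $\kappa$ has the entries
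\[
\frac{(\kappa-f(e),\ 2f(e),\ \kappa-f(e))}{k_s^2}\ \text{ at $s$},\qquad
\frac{(f(e),\ 2\kappa-2f(e),\ f(e))}{k_{s'}^2}\ \text{ at $s'$},
\]
and zeros elsewhere. These are nonnegative integers. Let $D_s$ be the vector $(1,-2,1)/k_s^2$ on the tokens of $s$. Then row $e$ of $Y(f)-Y(0)$ is $f(e)(D_{s'}-D_s)$. So the row sums of $Y(f)$ do not depend on $f$, and by conservation neither do the column sums. All these sums are at most $4K_1+2\ell^2\le n$. Define the $\ell\times\ell$ matrix
\[
C(f)=\begin{pmatrix}\Lambda_1&Y(f)\\ Y(0)^{\mathsf T}&\Lambda_2\end{pmatrix},
\]
where the diagonal matrices $\Lambda_1$ and $\Lambda_2$ make all rows and columns sum to $n$.

Define deadlines $\tau_0=1$ and $\tau_i=n-4K_i+\omega$ for $1\le i\le q$. They are strictly increasing. The next lemma says that $x_i$ must be chosen by time $\tau_i$, but need not be chosen until after time $\tau_{i-1}$.

\begin{lemma}\label{l:time}
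\begin{enumerate}
\item If $x_i(f)\ne x_i(f')$, then in the entrywise minimum of $C(f)$ and $C(f')$, the row of the edge $P_i\to Z_i$ sums to less than $\tau_i$.
\item There is a procedure that outputs $n$ permutation matrices in turn. It asks for $x_i$ only after $\tau_{i-1}$ outputs, and after $\tau_q$ outputs it asks for any circulation $f$ with $x(f)=x$. Its outputs sum to $C(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~1, the diagonal entry of the row is $n-4K_i$. If $x_i=0$, the edge carries no flow, and the row has only three other nonzero entries. If $x_i=1$, the edge carries at least $K_i-\ell$, so those three entries sum to at most $4\ell<\omega$.

For part~2, define $\widehat C(x)$ like $C(f)$, but with flow $K_ix_i$ around cycle $i$, and with the rows of $Y$ for all edges that are not large set to zero. By Lemma~\ref{l:net}, the entries of $C(f)$ and $\widehat C(x(f))$ differ by at most $2\ell^2$.

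The matrix $\widehat C(x)$ is block diagonal. The block of cycle $i$ depends only on $x_i$, and its diagonal entries are at least $n-4K_i$. The rest of the matrix is $n$ times the identity. Apply K\H{o}nig's theorem to each block. This writes $\widehat C(x)$ as a sum of permutation matrices $\Pi_1,\dots,\Pi_n$, where block $i$ of $\Pi_t$ is the identity for $t\le n-4K_i$ and depends only on $x_i$ afterwards. In particular, the first $n-4K_i$ terms depend only on $x_1,\dots,x_{i-1}$.

The procedure scans this sequence. It skips a term if, for some entry, the term is among the first $2\ell^2$ that have a $1$ in that entry. It outputs the other terms. At most $\omega$ terms are skipped. Since $\tau_{i-1}+\omega\le n-4K_i$, the first $\tau_{i-1}$ outputs do not depend on $x_i,\dots,x_q$. Since $\tau_q+\omega\le n$, there are at least $\tau_q$ outputs. In every entry they sum to at most $\max\{\widehat C(x)-2\ell^2,0\}$, and so to at most $C(f)$. After $\tau_q$ outputs, K\H{o}nig's theorem decomposes what remains of $C(f)$.
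\end{proof}

\subsection{Enforcing Circulations with Two Moments}

We now place the tokens on the integers. The aim is that the first two moments of each row should force a matrix to describe a circulation. Number the nodes $1,2,\dots$ and the edges $1,2,\dots$. Put
\[
g=\varphi(1),\quad U=16g,\quad \sigma=\ell\bigl(16r\varphi(\ell)+U(\ell+2)\bigr),\quad
\Gamma=10n\ell^5K_1,\quad o_s=\sum_{i=1}^5\Gamma^is^i.
\]
Let $\chi_O=2g$, and let $\chi_s=0$ for the other nodes. Each token gets a coarse coordinate $\xi$ and a fine coordinate $\zeta$:
\[
\begin{array}{lll}
\text{token $(s,y)$:}&\xi=o_s+y,&\zeta=2y^2-2o_sy-k_s^2-o_s^2+\chi_s,\\[2pt]
\text{token of edge $j$:}&\xi=\Gamma^6j,&\zeta=0.
\end{array}
\]
Let $R$ be the largest absolute value of a coordinate, and let $h=\sigma+10nR^2$. The \emph{position} of a token is $t=h\xi+\zeta$. These positions are positive, and any two are more than $\sigma+1$ apart. We call them \emph{active}, and we identify tokens with their positions. Let $N-1$ be the largest one. The other positions in $\{0,\dots,N-1\}$ are \emph{passive}.

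Extend $C(f)$ to an $N\times N$ matrix by putting $n$ on the passive part of the diagonal. For any nonnegative integer $N\times N$ matrix $C$ whose rows and columns sum to $n$, define
\[
\mu_i(c)=\sum_t\bigl(C-C(0)\bigr)_{c,t}\,t^i\qquad(i=1,2).
\]
Note that $\sum_c\mu_i(c)=0$.

\begin{lemma}\label{l:moments}
\begin{enumerate}
\item If $C=C(f)$, then $\mu_1\equiv0$, $\mu_2(e^\pm)=Uf(e^\pm)$, and $\mu_2(c)\ge-U\ell$ for every $c$.
\item If $\mu_1\equiv0$, and $\mu_2(c)\ge-\sigma/\ell$ for every active $c$, then there is a circulation $f$ such that $C$ and $C(f)$ agree in the rows of all edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $D_s$ to a polynomial in $y$. It annihilates constants and odd powers, it maps $y^2$ to $2$, and it maps $y^4$ to $2k_s^2$. Expanding the coordinates gives
\[
D_s\xi=0,\quad D_s\zeta=4,\quad D_s(\xi^2)=2,\quad D_s(\xi\zeta)=0,\quad D_s(\zeta^2)=8\chi_s.
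\]
So for $C=C(f)$ the edge $e=(s\to s')$ has $\mu_1(e)=0$ and $\mu_2(e)=8(\chi_{s'}-\chi_s)f(e)$. The other rows do not depend on $f$. This proves part~1. We prove part~2 in two steps.

\emph{Step 1: the passive rows.} A passive row $c$ has mean $c$, so $\mu_2(c)=\sum_tC_{c,t}(t-c)^2\ge0$. Hence the passive values of $\mu_2$ sum to at most $\sigma$, and every active row has $|\mu_2(c)|\le\sigma$. For integers $t$ and $a$, let
\[
\nu_t=\sum_{c\text{ passive}}\bigl(C-C(0)\bigr)_{c,t},\qquad \Phi(a)=\sum_t\nu_t|t-a|,
\]
with $\nu_t=0$ outside $\{0,\dots,N-1\}$. The function $\Phi$ is integer valued and has finite support. It is nonnegative by Jensen's inequality, applied to each row. Its second difference at $a$ is $2\nu_a$. Summation by parts gives $\sum_a\Phi(a)=\sum_t\nu_tt^2\le\sigma$.

The column sums show that $\nu_t\le0$ unless $t$ is active. So $\Phi$ is concave on each closed interval between consecutive active positions, and on the two outer rays. If $\Phi$ were positive somewhere on such an interval or ray, it would be at least $1$ at all of its interior points. There are more than $\sigma$ of these. So $\Phi=0$ and $\nu=0$. The passive rows therefore use exactly the passive columns, and the active rows use exactly the active columns.

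\emph{Step 2: the active rows.} Fix an active row $c$. For a function $F$ on the tokens, write $\br F=\sum_t(C-C(0))_{c,t}F(t)$. Then $|\br F|\le2n\max|F|$. We know that
\[
h\br\xi+\br\zeta=0,\qquad \bigl|h^2\br{\xi^2}+2h\br{\xi\zeta}+\br{\zeta^2}\bigr|\le\sigma.
\]
By the choice of $h$, the integers $\br\xi$ and $\br{\xi^2}$ are zero.

Regard $s$, $y$, and $j$ as functions on the tokens, with $s=y=0$ on edge tokens and $j=0$ on node tokens. Then
\[
0=\br\xi=\br y+\sum_{i=1}^5\Gamma^i\br{s^i}+\Gamma^6\br j.
\]
Each bracket on the right is smaller than $\Gamma$ in absolute value, so each is zero.

Row $c$ of $C(0)$ uses only edge tokens and the tokens of two nodes $s_1,s_2$. These are the ends of $c$ if $c$ is an edge, and $s_1=s_2$ if $c$ is a node token. The polynomial $s(s-s_1)^2(s-s_2)^2$ has bracket zero. It vanishes on those tokens and is positive on all other tokens. So row $c$ of $C$ also uses only those tokens. Now $\br s=\br{s^2}=0$ shows that its total count at each node is the same as in $C(0)$. The same is then true of its total count on edge tokens. In particular $\br{o_s^2}=0$, and so
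\[
0=\br{\xi^2}=\br{y^2}+2\sum_{i=1}^5\Gamma^i\br{s^iy}+\Gamma^{12}\br{j^2}.
\]
Again every bracket on the right is zero.

From $\br y=\br{sy}=0$ we see that the first moment in $y$ is unchanged at each node. So at each node, row $c$ of $C-C(0)$ is an integer multiple of $(1,-2,1)$. If $c$ is a node token, then $\br{y^2}=0$ makes this multiple zero. If $c$ is an edge $s_1\to s_2$, then $\br{y^2}=0$ says that the change on the node tokens is $f(c)(D_{s_2}-D_{s_1})$, for some integer $f(c)$ divisible by $k_{s_1}^2$ and by $k_{s_2}^2$. In that case $\br j=\br{j^2}=0$ also shows that the row uses no edge token except its own.

Finally, since $C$ is nonnegative, $f$ respects the capacities. The column sums show that $f$ is conserved. By divisibility, the flow through $H_i$ is $0$ or $K_i$. So $f$ is a circulation.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
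For an integer $M$, use Taylor's formula to write
\[
\varphi(M+t)=a_0+a_1t+a_2\bigl(t^2+\eta(t)\bigr).
\]
As $M$ grows, $a_2$ becomes a positive integer, $a_1/a_2=\Theta(M)$, and $\eta(t)=O(N^d/M)$ for $0\le t<N$. So we can choose a polynomially large $M\ge2$ such that
\begin{equation}\label{e:M}
|\eta(t)|\le\frac1{4n}\quad(0\le t<N),\qquad \frac{a_1}{a_2}>nN^2+16r\varphi(N)+U(\ell+2).
\end{equation}

\emph{Candidates and voters.} There are $m=M+N$ candidates. These are the desired candidate $p$, then $M-1$ dummies, and one \emph{rival} for each $c\in\{0,\dots,N-1\}$. There are $n$ manipulators. For each universal variable $x_i$, a block of $16a_2$ nonmanipulators votes just after manipulator number $\tau_{i-1}$. The first voter is a manipulator.

Call a ballot \emph{normal} if it ranks $p$ first, then the dummies, and then the rivals. For $n$ normal ballots, let $C_{c,t}$ count those that put rival $c$ in place $M+t$. Let $z(c)$ be the penalty that $c$ receives from the nonmanipulators, divided by $a_2$. Let $L(c)$ be the final penalty of $c$ minus that of $p$, divided by $a_2$.

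\emph{Initial ballots.} We arrange that the dummies have such large penalties that they always finish behind $p$. We also arrange that, if the manipulators cast normal ballots and the nonmanipulators rank $p$ last, then
\begin{equation}\label{e:lead}
\Bigl|L(c)-\Bigl(\frac{a_1}{a_2}\mu_1(c)+\mu_2(c)+z(c)+\beta(c)\Bigr)\Bigr|\le\frac U8 .
\end{equation}
Here $\beta(e^+)=U(\frac34-\gamma-r)$, $\beta(e^-)=U(\frac34-r)$, and $\beta(c)=U(\ell+1)$ for every other rival. If the nonmanipulators do not rank $p$ last, the lower bound on $L(c)$ still holds.

To see that this is possible, note that the $m$ cyclic shifts of a ranking penalize all candidates equally. Exchanging the top two candidates in one shift moves penalty $g$ between any two candidates that we choose. Using the dummies as a reservoir, we can thus make the initial differences between the rivals and $p$ any polynomially bounded multiples of $g$, while making the dummies' penalties as large as needed. Rounding the required differences to multiples of $g$ causes an error of at most $g$ in $L(c)$. By~\eqref{e:M}, the terms $\eta(t)$ cause an error of at most $\frac12$. The total is at most $2g=U/8$.

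We show that $p$ can be made the unique winner if the formula is true, and cannot even be made a winner if it is false.

\emph{Suppose the formula is true.} The manipulators cast the normal ballots given by Lemma~\ref{l:time}(2), with each passive rival $c$ always in place $M+c$. Let $y$ be the number of nonmanipulators so far who ranked $e^+$ first, divided by $16a_2$. During a block, $\lfloor y+\frac12\rfloor$ increases by $0$ or $1$. The manipulators take this increase as the value of the block's variable. They choose the existential variables by a winning strategy for the formula. The assignment satisfies $\psi$, and they finish with the circulation from Lemma~\ref{l:net}.

At the end $|u-y|\le\frac12$. A candidate who is not ranked first is charged at least $g$, so $z(e^+)\ge U(r-y)$ and $z(e^-)\ge Uy$. Lemma~\ref{l:moments}(1) and~\eqref{e:lead} give
\[
L(e^+)\ge U(u-y+\tfrac58)>0,\qquad L(e^-)\ge U(y-u+\tfrac58)>0.
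\]
Every other rival has $L(c)\ge7U/8$. So $p$ is the unique winner.

\emph{Suppose the formula is false.} Making a ballot normal, while keeping the relative order of the rivals, never hurts $p$ against a rival. So we may assume that the manipulators cast normal ballots.

For each universal $x_i$ the adversary chooses a bit $b_i$. All voters in the block rank $e^+,e^-$ first and second if $b_i=1$, and $e^-,e^+$ if $b_i=0$. They continue with the other active rivals, the passive rivals, the dummies, and finally $p$. Put $b=\sum b_i$. Then $z(e^+)=U(r-b)$ and $z(e^-)=Ub$. Also $z(c)\le16r\varphi(\ell)$ for active rivals, and $z(c)\le16r\varphi(N)$ for all rivals.

Assume that $p$ ends up a winner, so that every $L(c)\ge0$. By~\eqref{e:M} and~\eqref{e:lead}, no $\mu_1(c)$ is negative. These integers sum to zero, so they all vanish. Then~\eqref{e:lead} gives $\mu_2(c)\ge-\sigma/\ell$ for active $c$, and Lemma~\ref{l:moments}(2) supplies a circulation $f$. Applying~\eqref{e:lead} to $e^+$ and $e^-$, and using integrality, we get
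\[
f(e^+)\ge\gamma+b,\qquad f(e^-)\ge r-b.
\]
By Lemma~\ref{l:net}, it follows that
\begin{equation}\label{e:need}
u=b\quad\text{and}\quad x(f)\text{ satisfies }\psi.
\end{equation}

It remains to choose the bits so that~\eqref{e:need} fails. Call a circulation $f'$ \emph{possible} if, in the rows of the edges, the counts cast so far are at most those of $C(f')$. The final circulation $f$ is possible at all times. When block $i$ votes, $\tau_{i-1}$ manipulators have voted. So by Lemma~\ref{l:time}(1), all possible circulations agree on $x_1,\dots,x_{i-1}$, and the adversary knows these values. (If no circulation is possible, it chooses any bit.)

As long as each earlier universal variable equals its bit, the adversary chooses $b_i$ by a winning strategy for the universal player. Once it sees a first $j$ with $x_j\ne b_j$, it repeats the bit $b_j$ in all later blocks. If every universal variable equals its bit, then $x(f)$ falsifies $\psi$. Otherwise $u>b$ if $b_j=0$, and $u<b$ if $b_j=1$. Each case contradicts~\eqref{e:need}.
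\end{proof}

\section{The Borda Rule}\label{s:borda}

Under Borda, a ballot is canceled by its reversal. This limits the useful amount of alternation.

\begin{theorem}\label{t:borda}
Unweighted online manipulation for Borda, constructive or destructive, is decided by a polynomial-time alternating Turing machine with $O(\log m)$ alternations.
\end{theorem}

A \emph{transfer} on an integer vector $z$ decreases some $z_a$ by one and increases some $z_b<z_a$ by one. A vector $z$ \emph{majorizes} $z'$ if they have the same sum and, for every $j$, the $j$ largest entries of $z$ sum to at least as much as those of $z'$. It is classical that $z'$ is then obtained from $z$ by transfers and a permutation~\cite{moa}.

\begin{lemma}\label{l:transfer}
If $K\ge10\log_2(2N+2)$, then the set of sums of $K$ permutations of $(0,\dots,N-1)$ is closed under transfers.
\end{lemma}

\begin{proof}
Let $z$ be such a sum, and let $z_a>z_b$. Each candidate holds $K$ \emph{cards}, one from each permutation. Some card of $a$ has a value $v$ greater than the value $u$ of some card of $b$. Reserve these two cards.

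Form a digraph whose vertices are the $N$ candidates and the thresholds $0,\dots,N$. A card of value $i$ held by $c$ gives a \emph{raising} arc $(i+1)\to c$ and a \emph{lowering} arc $c\to i$. Each permutation gives a Hamiltonian path that visits the thresholds in decreasing order. We claim that there is a path from threshold $v$ to threshold $u+1$ that uses no reserved card and at most one arc of each other card.

This is trivial if $v=u+1$. Otherwise, keep one of the two arcs of each unreserved card, independently and uniformly at random. Consider a vertex set $X$ that contains $v$ but not $u+1$. Each Hamiltonian path leaves $X$. So for some $j\ge1$, the number of arcs leaving $X$ is in $[jK,(j+1)K)$. The two arcs of a card cannot both leave $X$. Hence the probability that no kept arc leaves $X$ is at most $2^{2-jK}$.

One of the Hamiltonian paths leaves $X$ at most $j$ times, so $X$ is a union of at most $j+1$ segments of that path. There are at most $K(2N+2)^{2j+2}\le K2^{0.4jK}$ such sets. Since $K\ge20$, we have $4K\sum_{j\ge1}2^{-0.6jK}<1$. So for some outcome, a kept arc leaves every such $X$. This proves the claim.

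Take a simple path as in the claim. Raise or lower its cards by one, as its arcs prescribe. Also lower the reserved card of $a$ and raise that of $b$. For each threshold $i$ on the path, one card goes from $i$ to $i-1$ and another goes from $i-1$ to $i$. So each value still occurs $K$ times. At each candidate on the path the two changes cancel. The new sums are therefore the desired transfer of $z$, and K\H{o}nig's theorem splits the cards into $K$ permutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:borda}]
By monotonicity, the manipulators may be assumed to rank $G$ above $B$, and the adversary to rank $B$ above $G$. The election then splits into two independent games, one on $G$ and one on $B$, and $\opt$ is the difference of their values. In a game on $N$ candidates, each move adds a permutation of $(0,\dots,N-1)$ to the scores, apart from a known constant. One player maximizes the best final score, and the other minimizes it. It suffices to decide, with $O(\log m)$ alternations, whether the value of such a game is at most a given integer. We can then guess a threshold and compare both values with it.

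Describe the order of the $n$ moves by a word, and call its maximal runs \emph{blocks}. Append $n+1$ moves of the maximizer. This adds $(n+1)(N-1)$ to the value.

For either player $P$ with opponent $P'$, replacing a subword $P^kP'^kP^k$ by $P^k$ subtracts exactly $k(N-1)$ from the value. Indeed, $P$ can use the last $k$ moves to reverse the moves of $P'$, and $P'$ can reverse the first $k$ moves of $P$. So each player can secure the value of the shorter game plus $k(N-1)$.

Apply this reduction while some inner block is no longer than either of its neighbors. The last block always remains strictly the longest. So at the end the block lengths are strictly increasing. Let $K_0=\lceil10\log_2(2m+2)\rceil$. The word now consists of fewer than $K_0$ short blocks, followed by blocks of length at least $K_0$.

We claim that at the start of each long block, the value is a symmetric function of the scores $y$ that does not increase under transfers. This holds at the end of the game, and we argue backwards. Let the block have length $K$, and let $y'$ arise from $y$ by a transfer from $a$ to $b$.

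Suppose the block is the minimizer's, and let $z$ be an optimal total for it at $y$. If $y_a+z_a>y_b+z_b$, then $y'+z$ is a transfer of $y+z$. Otherwise $z_b>z_a$. By Lemma~\ref{l:transfer}, the minimizer can then play the transfer $z'$ of $z$ from $b$ to $a$, and $y'+z'=y+z$.

Suppose the block is the maximizer's. Let it play, $K$ times, the permutation that is ordered like $y$. The result majorizes $y+z$ and $y'+z$ for every total $z$ that is available. This proves the claim. It also shows that this fixed way of playing is optimal for the maximizer in every long block.

The machine uses one quantifier for each short block. It then uses a single existential quantifier for all remaining moves of the minimizer, and computes the maximizer's replies deterministically.
\end{proof}

\begin{corollary}
Assume that some problem in \pspace{} cannot be decided in alternating polynomial time with logarithmically many alternations. Then unweighted online manipulation for a $\varphi$-rule is \pspace-complete if and only if the rule is not Borda.
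\end{corollary}

\section{Conclusions}\label{s:conclusions}

The order of voting alone can make a simple scoring rule \pspace-hard to attack. But under no scoring rule does this hardness protect more than a logarithmic number of ballots' worth of margin against an online coalition, or against a briber who supports one candidate. Table~\ref{tab:summary} collects the results for manipulation.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Rule & Exact problem, unweighted & Extra ballots for greedy play\\
\midrule
$k$-approval, $k$-veto & P \cite{hhr14} & $0$, if unweighted \cite{hhr14}\\
Borda & NP-hard \cite{bnw,dknwx}; $O(\log m)$ alternations & $1$\\
Convex vectors & in \pspace{} \cite{hhr14} & $8$\\
Penalty $i^2$ & \pspace-complete & $3$\\
Penalty $i^d$, $d\ge2$ & \pspace-complete & $d(d+1)/2$\\
\bottomrule
\end{tabular}
\caption{Online manipulation with an unbounded number of candidates. Entries without a citation come from Theorems~\ref{t:lower} and~\ref{t:borda} and Corollary~\ref{c:extra}.}\label{tab:summary}
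\end{table}

Several questions remain. Our reduction needs the gaps at the top of the ballot to be small, so it says nothing about top-heavy rules such as the harmonic rule. We have not determined the exact complexity for Borda, and Theorem~\ref{t:borda} does not cover priced bribery. It would be good to remove the term $\Delta W/k$ from part~3 of Theorem~\ref{t:upper}. Finally, the logarithmic error is necessary for our relaxation, but a different polynomial-time algorithm might achieve a constant error.

\end{document}
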